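\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ev}{Ev}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}

\begin{document}

\title{Multiplicative complex structures without holomorphic charts}
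\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a regular Fr\'echet Lie group which has a complex Lie algebra but is not a complex Lie group. Its multiplicative complex structure has vanishing Nijenhuis torsion, yet every neighborhood of the identity contains an elliptic curve. No regular complex Lie group has the same Lie algebra. The construction rests on a Banach algebra whose group of units is biholomorphic to a Banach space. As an application, we embed every compact group in a regular Lie group. This settles the small torsion subgroup problem and the locally compact subgroup problem for infinite-dimensional Lie groups.
\end{abstract}

\maketitle

\section{Introduction}

A connected finite-dimensional Lie group with a complex Lie algebra is a complex Lie group. Laurent-Gengoux, Sti\'enon and Xu extended this classical fact to groupoids: a holomorphic Lie algebroid is integrable exactly when its underlying real Lie algebroid is \cite{LSX}. Jotz, Sti\'enon and Xu then placed it within a Lie theory of multiplicative generalized complex structures \cite{JSX}. Their method is to regard the structure as a morphism of groupoids. Its Nijenhuis torsion is then a morphism as well, so that the structure and its integrability are both controlled by infinitesimal data. Holomorphic charts are supplied at the end by the Newlander--Nirenberg theorem \cite{NN}.

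In infinite dimensions, the Newlander--Nirenberg theorem fails for general almost complex manifolds. Lempert showed this for a Fr\'echet manifold of knots \cite{Lempert}, and Patyi for a Banach manifold \cite{Patyi}. Multiplicative structures behave better. A connected Banach Lie group with a complex Lie algebra is complex \cite{Bourbaki}, and the same holds whenever the exponential function is a chart (Example~\ref{ex:exp}). The standard class in which Lie's second theorem holds is the larger class of regular Lie groups, introduced by Milnor \cite{Milnor}. One is thus led to ask whether a connected regular Lie group with a complex Lie algebra must be a complex Lie group. To our knowledge, this question has remained unanswered. We show that the answer is no.

\medskip
\noindent{\bf Theorem A.} {\it There is a regular Fr\'echet Lie group $G$, diffeomorphic to a Fr\'echet space, whose Lie algebra $\g$ is complex and is not isomorphic, even over $\R$, to the Lie algebra of any regular complex Lie group. In particular, $G$ admits no complex Lie group structure. One can arrange that $\g$ has a continuous norm.}
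\medskip

An elementary version for groups of the correspondence in \cite{LSX,JSX} gives $G$ a multiplicative complex structure with zero torsion, and it shows that holomorphy of a homomorphism is decided on Lie algebras. The existence of holomorphic charts can therefore be tested on subgroups. We build $G$ so that it contains elliptic curves shrinking to the identity. They would remain holomorphic in any regular complex integration of $\g$, whereas a holomorphic chart contains no compact curve. The group $G$ consists of sequences in the group $H$ of the following result.

\medskip
\noindent{\bf Theorem B.} {\it There is a nonzero unital complex Banach algebra whose group of units is biholomorphic to a Banach space. There is a complex Banach Lie group $H$ which is diffeomorphic to a Banach space and contains an elliptic curve as a complex subgroup.}
\medskip

The same construction answers two questions from Neeb's list of open problems \cite{Neeb}. The \emph{small torsion subgroup problem} asks whether every Lie group has an identity neighborhood containing no nontrivial torsion subgroup. The \emph{locally compact subgroup problem} asks whether every locally compact subgroup of a Lie group is a Lie group. Both have a positive answer for Banach Lie groups, and Gl\"ockner obtained a positive answer for direct limit groups \cite{Glockner}. In general, both answers are negative.

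\medskip
\noindent{\bf Theorem C.} {\it Every compact Hausdorff group is a closed subgroup of a regular complex Lie group. There is a single regular complex Lie group, biholomorphic to a Fr\'echet space with a continuous norm, which contains every metrizable compact group. It has small torsion subgroups.}
\medskip

Several ingredients come from earlier work. Hofmann and Neeb determined which projective limits of finite-dimensional Lie groups are Lie groups \cite{HN}. Infinite products of groups with global charts occur there, but such finite-dimensional factors have no nontrivial compact subgroups. Lemma~\ref{lem:swindle} is a form of the Eilenberg swindle used by Kuiper \cite{Kuiper}. Kuiper's theorem yields only a continuous contraction of the general linear group, and we pass to a twisted loop group in order to obtain a holomorphic chart. The quotient in Section~\ref{sec:CE} imitates the manifolds of Calabi and Eckmann \cite{CE} and the non-integrable Banach Lie algebra of Douady and Lazard \cite{DL}.

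Our groups are not modeled on nuclear spaces, and we do not decide whether Theorem~A has a nuclear or a real analytic version.

\subsection{Notation}
Manifolds are modeled on Hausdorff locally convex spaces. A map is \emph{smooth} if all its iterated directional derivatives exist and are jointly continuous \cite{Milnor,Neeb}. Between Banach spaces this is the usual notion. A \emph{holomorphic} map is a smooth map with complex linear differential. Lie algebras are topological, and their morphisms are continuous.

We write $I=[0,1]$. The group of units of an algebra $\cR$ is $\cR^\times$, and $B(E)$ is the algebra of bounded operators on a complex Hilbert space $E$. The identity of a group is written $1$. For $v\in TG$ and $g\in G$, the translates of $v$ are written $gv$ and $vg$.

\section{Preliminaries}

\subsection{Regular Lie groups}
A Lie group $G$ with Lie algebra $\g$ is \emph{regular} if, for every $\xi\in C^\infty(I,\g)$, the equation
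\begin{equation}\label{eq:evol}
\eta^{-1}\eta'=\xi,\qquad \eta(0)=1
\end{equation}
has a smooth solution $\eta\colon I\to G$, and the map $\xi\mapsto\eta(1)$ is smooth. The solution is always unique. A complex Lie group is called regular if its underlying real Lie group is. Banach Lie groups are regular, and for them \eqref{eq:evol} has a $C^1$ solution for every continuous $\xi$.

\begin{thm}[\cite{Milnor}]\label{thm:milnor}
Let $G$ be a connected and simply connected Lie group, and let $G'$ be a regular Lie group. Every Lie algebra morphism $\g\to\g'$ is the differential of a unique smooth homomorphism $G\to G'$.
\end{thm}

\subsection{Products of Banach Lie groups}
A \emph{global chart} of a Banach Lie group $H$ is a diffeomorphism $\varphi\colon H\to\h$ with $\varphi(1)=0$ and $T_1\varphi=\Id$. Any diffeomorphism of $H$ onto a Banach space becomes a global chart after composition with an affine isomorphism, and this normalization preserves holomorphy.

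\begin{prop}\label{prop:product}
Let $\varphi$ be a global chart of $H$, and let $\Lambda$ be a set. With the chart $\varphi^\Lambda$, the product $H^\Lambda$ is a regular Lie group with Lie algebra $\h^\Lambda$. If $H$ is complex and $\varphi$ is holomorphic, then $H^\Lambda$ is a complex Lie group.
\end{prop}

\begin{proof}
A map into a product of locally convex spaces is smooth, or holomorphic, if and only if its components are. This applies to multiplication and inversion. Since $C^\infty(I,\h^\Lambda)=C^\infty(I,\h)^\Lambda$ and \eqref{eq:evol} is solved in each factor separately, it also gives regularity.
\end{proof}

\subsection{Sequences of slow growth}
The space $\h^\N$ has no continuous norm. To obtain examples with one, we restrict the growth of the sequences. This subsection is needed only for the assertions about continuous norms.

We consider maps between finite products of Banach spaces and groups of units of Banach algebras. Each such product is an open subset of a Banach space. A subset of $\cR^\times$ is called \emph{bounded} if $\|g\|+\|g^{-1}\|$ is bounded on it.

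\begin{defn}
A smooth map $f$ between such products is \emph{of bounded type} if it takes bounded sets to bounded sets and each derivative $D^rf$, $r\geq1$, is bounded on bounded sets.
\end{defn}

\begin{lem}\label{lem:bounded}
\begin{enumerate}
\item Compositions of maps of bounded type are of bounded type.
\item A holomorphic map taking bounded sets to bounded sets is of bounded type.
\item If $f$ is of bounded type, so is the map $\gamma\mapsto f\circ\gamma$ on continuous paths $\gamma$ defined on $I$.
\end{enumerate}
\end{lem}

\begin{proof}
The chain rule gives (1). By the Neumann series, a bounded set has an $\varepsilon$-neighborhood which lies in the domain and is again bounded. On this neighborhood, the Cauchy estimates give (2). Taylor's formula holds there with uniform remainders, which gives (3).
\end{proof}

A global chart $\varphi$ of $H$ is said to be \emph{of bounded type} if the following three maps are: the multiplication $m\colon\h\times\h\to\h$ and the inversion $\h\to\h$, both read in the chart, and
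\[
\Ev\colon C(I,\h)\to C(I,\h),\qquad \Ev(\xi)=\varphi\circ\eta,
\]
where $\eta$ solves \eqref{eq:evol}.

By a \emph{system of weights} we mean functions $w_k\colon\N\to[1,\infty)$, $k\geq1$, such that $w_{k+1}\leq w_k^{1/4}$ and $w_k(n)\to\infty$ as $n\to\infty$. For a Banach space $V$, set
\[
S(V)=\Bigl\{x\in V^\N \;\Big|\; \|x\|_k:=\sup_n\frac{\|x_n\|}{w_k(n)}<\infty\ \text{ for all }k\Bigr\}.
\]
This is a Fr\'echet space, and each $\|\cdot\|_k$ is a continuous norm.

\begin{lem}\label{lem:weights}
Given finitely many maps $f\colon V\to W$ of bounded type between Banach spaces, there is a system of weights for which each of them induces a smooth map $S(f)\colon S(V)\to S(W)$. The derivatives of $S(f)$ are computed termwise.
\end{lem}

\begin{proof}
For $r\geq0$, let $M_r(R)$ be the supremum of $\|D^rf\|$ over the given maps and over the closed ball of radius $R$. For $R\geq1$ put
\[
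\Theta(R)=\max\{R^r+M_r(R)\mid r\in\Z,\ 0\leq r\leq R\}.
\]
This function is nondecreasing, and $\Theta(R)\geq R$. Let $w_1(n)=n$. Define $w_{k+1}(n)$ to be the largest integer $q\geq1$ with $\Theta(q^2)^2\leq w_k(n)$, or $1$ if there is none. By induction, this is a system of weights.

Fix $k$, $r$ and $R$. For all but finitely many $n$, the integer $q=w_{k+1}(n)$ exceeds $R$ and $r$, and satisfies
\[
M_r(Rq)\,q^r\leq\Theta(q^2)^2\leq w_k(n).
\]
Hence there is a constant $c=c(k,r,R)$ such that
\begin{equation}\label{eq:estimate}
\bigl\|\bigl(D^rf(x_n)(v^1_n,\dots,v^r_n)\bigr)_n\bigr\|_k\leq c\,\|v^1\|_{k+1}\cdots\|v^r\|_{k+1}
\qquad\text{if }\|x\|_{k+1}\leq R.
\end{equation}
The case $r=0$ shows that $S(f)$ takes values in $S(W)$. The estimates for $r$ and $r+1$, together with the mean value inequality, show that the termwise $r$-th derivative is jointly continuous. The estimate for $r+2$ and Taylor's formula show that its directional derivative is the termwise $(r+1)$-st derivative.
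\end{proof}

\begin{prop}\label{prop:slow}
Let $\varphi$ be a global chart of bounded type of $H$. For a suitable system of weights,
\[
S(H)=\{h\in H^\N\mid(\varphi(h_n))_n\in S(\h)\}
\]
is a regular Lie group. Its Lie algebra is $S(\h)$ with the termwise bracket. If $H$ is complex and $\varphi$ is holomorphic, then $S(H)$ is a complex Lie group.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:weights} to $m$, the inversion and $\Ev$. Then $S(H)$ is a Lie group, and it is complex in the stated case because derivatives are computed termwise. The projections to $H$ are smooth homomorphisms, so the bracket is termwise.

Let $\xi\in C^\infty(I,S(\h))$. Its components form an element of $S(C(I,\h))$, which depends linearly and continuously on $\xi$. Let $\eta\in S(C(I,\h))$ be the image of this element under $S(\Ev)$. Since $w_{k+1}(n)/w_k(n)\to0$, the finite truncations of $\eta(t)$ converge to $\eta(t)$ in each norm, uniformly in $t$. Thus $\eta$ is a continuous curve in $S(\h)$. The identity
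\[
\eta(t)=\int_0^t D_2S(m)(\eta(s),0)\,\xi(s)\,ds
\]
holds in each component and has a continuous integrand, so it holds in $S(\h)$. It follows that $\eta$ is smooth and represents the solution of \eqref{eq:evol}. Finally, $\xi\mapsto\eta(1)$ is the composition of $S(\Ev)$ with two continuous linear maps.
\end{proof}

We call both $H^\N$ and $S(H)$ \emph{sequence groups} over $H$. Let $\epsilon_n$ be the inclusion of the $n$-th factor. It is linear in the charts, hence a smooth homomorphism.

\begin{lem}\label{lem:small}
Let $G$ be a sequence group over $H$, and let $Y\subset H$ be a subset such that $1\in Y$ and $\varphi(Y)$ is bounded. Then $Y^\N\subset G$, and $G$ induces the product topology on $Y^\N$. In particular, every neighborhood of $1$ in $G$ contains $\epsilon_n(Y)$ for all large $n$.
\end{lem}

\begin{proof}
This is clear for $H^\N$. For $S(H)$, suppose that $\varphi(Y)$ lies in the ball of radius $R$. If $x,y\in\varphi(Y)^\N$, then $x,y\in S(\h)$ and
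\[
\|x-y\|_k\leq\max_{n\leq N}\|x_n-y_n\|+\sup_{n>N}\frac{2R}{w_k(n)}.
\]
The last term tends to $0$ as $N\to\infty$.
\end{proof}

\section{Multiplicative complex structures}

\subsection{The infinitesimal correspondence}

\begin{defn}
A \emph{multiplicative complex structure} on a Lie group $G$ is a smooth bundle map $J\colon TG\to TG$ over the identity such that $J^2=-\Id$ and $J$ is a homomorphism of the tangent group. A \emph{complex structure} on a real Lie algebra $\g$ is a continuous linear map $j$ such that $j^2=-\Id$ and $j$ commutes with $\ad_x$ for all $x\in\g$.
\end{defn}

The almost complex structure of a complex Lie group is multiplicative. The next proposition is the version for groups of the correspondence in \cite{LSX,JSX}. We include the short proof to show that it holds in any dimension.

\begin{prop}\label{prop:corr}
Let $G$ be a connected Lie group.
\begin{enumerate}
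\item Restriction to $T_1G$ is a bijection from multiplicative complex structures on $G$ to complex structures on $\g$.
\item The Nijenhuis torsion of a multiplicative complex structure vanishes.
\item A smooth homomorphism $F\colon(G,J)\to(G',J')$ satisfies $TF\circ J=J'\circ TF$ if and only if $T_1F$ is complex linear.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The product of $v\in T_gG$ and $w\in T_hG$ in the tangent group is $vh+gw$. Thus $J$ is multiplicative if and only if it commutes with left and right translations. Equivalently, $J(gx)=g(jx)$ for a map $j$ commuting with $\Ad$. Such a $j$ commutes with $\ad$. Conversely, suppose that $j$ commutes with $\ad$. Let $g(t)$ be a smooth path starting at $1$, and put $\xi=g'g^{-1}$. Then
\[
\frac{d}{dt}\Ad_g^{-1}j\Ad_gx=\Ad_g^{-1}\bigl(j[\xi,\Ad_gx]-[\xi,j\Ad_gx]\bigr)=0.
\]
As $G$ is connected, $j$ commutes with $\Ad$.

(2) The torsion is a tensor, and it is invariant under translations because $J$ is. So it suffices to compute it on $\g$, where it equals
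\[
[jx,jy]-j[jx,y]-j[x,jy]-[x,y]=0.
\]

(3) This follows from $TF(gx)=F(g)\,T_1F(x)$.
\end{proof}

\begin{example}[Locally exponential groups]\label{ex:exp}
Let $G$ be connected with a complex Lie algebra, and suppose that $G$ has a smooth exponential function. The left-trivialized differential of $\exp$ at $x$ is
\[
y\mapsto\int_0^1\Ad_{\exp(-sx)}y\,ds
\]
(see \cite{Neeb}), which is complex linear. If $\exp$ is a local diffeomorphism at $0$, its translates therefore form a holomorphic atlas, and $G$ is a complex Lie group.
\end{example}

\subsection{The main theorem}
We can now state our main result, which contains Theorem~A.

\begin{thm}\label{thm:main}
There is a complex Banach Lie group $H$ with a smooth global chart of bounded type, such that both sequence groups $G$ over $H$ have the following properties.
\begin{enumerate}
\item $G$ is a regular Fr\'echet Lie group, diffeomorphic to its Lie algebra $\g$. The Lie algebra is complex, so $G$ has a multiplicative complex structure $J$ with vanishing Nijenhuis torsion.
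\item Every neighborhood of $1$ contains a $J$-holomorphic elliptic curve. The almost complex manifold $(G,J)$ has no holomorphic chart.
\item No regular complex Lie group has a Lie algebra isomorphic to $\g$ over $\R$.
\end{enumerate}
\end{thm}

We construct $H$ in Sections \ref{sec:algebra} and \ref{sec:CE}. Section~\ref{sec:centroid} deals with other complex structures on $\g$, and the proof is completed in Section~\ref{sec:proof}.

\subsection{A Banach algebra of twisted loops}\label{sec:algebra}
Let $E$ be a separable infinite-dimensional Hilbert space. Put $\cH=E\otimes\ell^2$ and $\cB=B(\cH)$. Choose a unitary operator $u\colon\ell^2\otimes\ell^2\to\ell^2$, and let $U=1_E\otimes u\colon\cH\otimes\ell^2\to\cH$. The formula
\[
\alpha(b)=U(b\otimes1)U^*
\]
defines a unital isometric endomorphism of $\cB$. It fixes every element of the subalgebra $B(E)\otimes1$, which we identify with $B(E)$.

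\begin{lem}\label{lem:swindle}
There is a holomorphic map $\sigma\colon\cB^\times\to C^1(I,\cB)^\times$, taking bounded sets to bounded sets, such that
\[
\sigma(g)(0)=1,\qquad\sigma(g)(1)=\alpha(g).
\]
\end{lem}

\begin{proof}
For an orthogonal projection $P$ of $\ell^2$ and $g\in\cB^\times$, set
\[
g^P=U\bigl(g\otimes P+1\otimes(1-P)\bigr)U^*.
\]
Then $(g^P)^{-1}=(g^{-1})^P$, and $g^{P+P'}=g^Pg^{P'}$ if $PP'=0$. For $P=1$ we obtain $\alpha(g)$. For $v\in B(\ell^2)$, write $\hat v=U(1\otimes v)U^*$. If $v$ is unitary, then
\[
\hat v\,g^P\,\hat v^{-1}=g^{vPv^{-1}}.
\]

Write $1=P_1+P_2+P_3$ as a sum of mutually orthogonal projections of infinite rank, with indices taken modulo $3$. The projections $P_{k+1}$ and $P_k+P_{k+1}$ both have infinite rank and infinite corank, so they are unitarily conjugate. By the spectral theorem, every unitary operator is an exponential. Hence there are bounded skew-adjoint operators $X_k$ with
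\[
e^{X_k}P_{k+1}e^{-X_k}=P_k+P_{k+1}.
\]
Define
\[
\sigma(g)(s)=\prod_{k=1}^3e^{s\hat X_k}\,g^{P_{k+1}}\,e^{-s\hat X_k}\,\bigl(g^{P_{k+1}}\bigr)^{-1}.
\]
At $s=0$ each factor is $1$. At $s=1$ the $k$-th factor is $g^{P_k+P_{k+1}}(g^{P_{k+1}})^{-1}=g^{P_k}$, so the product is $\alpha(g)$. Both $\sigma(g)$ and $\sigma(g)^{-1}$ are continuous polynomial functions of $(g,g^{-1})$ with values in $C^1(I,\cB)$. This gives holomorphy and the assertion on bounded sets.
\end{proof}

Consider the closed unital subalgebra
\[
\cA=\{a\in C^1(I,\cB)\mid a(1)=\alpha(a(0))\}
\]
of $C^1(I,\cB)$. An element of $\cA$ is a unit if and only if it is pointwise invertible. The constant functions give a unital embedding $B(E)\subset\cA$.

\begin{thm}\label{thm:units}
There is a biholomorphism $\Phi\colon\cA^\times\to C(I,\cB)$ such that $\Phi$ and $\Phi^{-1}$ are of bounded type. Consequently, $\cA^\times$ has a holomorphic global chart of bounded type.
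\end{thm}

\begin{proof}
Let $\Pi$ be the set of paths $\beta\in C^1(I,\cB)^\times$ with $\beta(1)=1$. For $a\in\cA^\times$, put
\[
\beta=a\cdot\sigma(a(0))^{-1}.
\]
By Lemma~\ref{lem:swindle}, we have $\beta(0)=a(0)$ and $\beta(1)=1$. Conversely, if $\beta\in\Pi$, then $a=\beta\cdot\sigma(\beta(0))$ satisfies $a(0)=\beta(0)$ and $a(1)=\alpha(\beta(0))$, so it lies in $\cA^\times$. These two maps are mutually inverse bijections between $\cA^\times$ and $\Pi$.

The map $\beta\mapsto\beta^{-1}\beta'$ is a bijection from $\Pi$ to $C(I,\cB)$. Its inverse sends $\xi$ to the solution of $\beta'=\beta\xi$ with $\beta(1)=1$, namely
\begin{equation}\label{eq:dyson}
\beta_\xi(s)=\sum_{k\geq0}(-1)^k\int_{s\leq s_k\leq\dots\leq s_1\leq1}\xi(s_1)\cdots\xi(s_k)\,ds_1\cdots ds_k .
\end{equation}
The $k$-th term has norm at most $\|\xi\|^k/k!$. The pointwise inverse of $\beta_\xi$ solves $\gamma'=-\xi\gamma$ and has a similar expansion. Using the differential equations to estimate the derivatives, we see that $\xi\mapsto\beta_\xi$ is a holomorphic map into $C^1(I,\cB)^\times$ which takes bounded sets to bounded sets.

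Let $\Phi(a)=\beta^{-1}\beta'$, so that $\Phi^{-1}(\xi)=\beta_\xi\cdot\sigma(\beta_\xi(0))$. Both maps are holomorphic and take bounded sets to bounded sets. By Lemma~\ref{lem:bounded}(2), they are of bounded type.

The same lemma applies to multiplication and inversion in $\cA^\times$. It also applies to the solution operator $C(I,\cA)\to C(I,\cA)^\times$ of \eqref{eq:evol}, which is given by a series like \eqref{eq:dyson}. By Lemma~\ref{lem:bounded}(1) and (3), the normalization of $\Phi$ is a global chart of bounded type.
\end{proof}

\subsection{A Calabi--Eckmann quotient}\label{sec:CE}
Let $\Gamma=\cA^\times\times\cA^\times$, and consider the central holomorphic homomorphism
\[
c\colon\C\to\Gamma,\qquad c(w)=(e^w,e^{iw}).
\]
Fix a unit vector $\psi\in\cH$, and define a smooth function $\ell\colon\Gamma\to\C$ by
\[
\ell(a_1,a_2)=\log\|a_1(0)\psi\|-i\log\|a_2(0)\psi\|.
\]
Since $\log|e^w|-i\log|e^{iw}|=w$, we have
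\begin{equation}\label{eq:ell}
\ell(c(w)g)=\ell(g)+w,\qquad\ell(1)=0.
\end{equation}
In particular, $c$ is a closed embedding, and $C=c(\C)$ is a one-dimensional central Lie subgroup of $\Gamma$. Hence $\Gamma/C$ is a complex Banach Lie group, and $\Gamma\to\Gamma/C$ is a holomorphic submersion \cite{Bourbaki}. We set
\[
H=(\Gamma/C)\times\C,\qquad\h=\frac{\cA\oplus\cA}{\C\,(1,i)}\oplus\C .
\]

\begin{thm}\label{thm:H}
The complex Banach Lie group $H$ has a smooth global chart of bounded type. The map
\[
z\mapsto\bigl((e^z,1)C,\,0\bigr)
\]
induces a holomorphic embedding of the elliptic curve $\Sigma=\C/(2\pi\Z+2\pi i\Z)$ as a subgroup of $H$.
\end{thm}

\begin{proof}
Define $\Psi\colon\Gamma\to H$ by $\Psi(g)=(gC,\ell(g))$. By \eqref{eq:ell}, the formula
\[
(gC,w)\mapsto c(w-\ell(g))\,g
\]
is well defined and gives the inverse of $\Psi$. This inverse is smooth because $\Gamma\to\Gamma/C$ is a surjective submersion. Thus $(\Phi\times\Phi)\circ\Psi^{-1}$ is a diffeomorphism of $H$ onto a Banach space.

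We check that its normalization is of bounded type. Transported to $\Gamma$ by $\Psi$, the multiplication and inversion of $H$ become
\[
(g,g')\mapsto c\bigl(\ell(g)+\ell(g')-\ell(gg')\bigr)gg',\qquad
g\mapsto c\bigl(-\ell(g)-\ell(g^{-1})\bigr)g^{-1}.
\]
Choose a continuous linear splitting of $\cA\oplus\cA\to(\cA\oplus\cA)/\C(1,i)$. It lifts each $\xi\in C(I,\h)$ to a pair $(x,z)$ with $x\in C(I,\cA\oplus\cA)$ and $z\in C(I,\C)$. If $g'=gx$ and $g(0)=1$, then $\Psi^{-1}$ sends the solution of \eqref{eq:evol} to the path
\[
t\mapsto c\Bigl(\int_0^tz(s)\,ds-\ell(g(t))\Bigr)g(t).
\]
The map $c$ is of bounded type. So is $\ell$, because $a\mapsto\|a(0)\psi\|^2$ is a continuous real quadratic form which is bounded away from zero on bounded subsets of $\cA^\times$. The claim now follows from Lemma~\ref{lem:bounded} and Theorem~\ref{thm:units}.

Finally, $(e^z,1)=c(w)$ if and only if $w\in2\pi\Z$ and $z\in w+2\pi i\Z$. So the holomorphic homomorphism in the statement has kernel $2\pi\Z+2\pi i\Z$. Its differential is injective, since $(1,0)\notin\C(1,i)$. As $\Sigma$ is compact, the induced map is an embedding.
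\end{proof}

Theorems \ref{thm:units} and \ref{thm:H} together prove Theorem~B.

\subsection{Complex structures on the Lie algebra}\label{sec:centroid}
Let $G$ be a sequence group over $H$, and let $\Sigma_n=\epsilon_n(\Sigma)$. The Lie algebra $\g$ has many complex structures, because any factor may be conjugated. The next lemma shows that none of them destroys the elliptic curves.

\begin{lem}\label{lem:centroid}
The Lie algebra of $\Sigma_n$ is invariant under every complex structure $j$ on the real Lie algebra $\g$.
\end{lem}

\begin{proof}
The map $a\mapsto(a,0)$ identifies $\cA$, with its commutator bracket, with an ideal of the $n$-th factor $\h$. Thus $\cA$ is an ideal of $\g$, and the Lie algebra of $\Sigma_n$ is $\C1\subset\cA$.

Write $E=\C^2\otimes E'$. The inclusion $B(E)\subset\cA$ provides matrix units $e_{pq}\in\cA$, $1\leq p,q\leq2$. Then $\cA=M_2(\cR)$, where $\cR$ is the commutant of the $e_{pq}$. The algebra $\cR$ contains $B(E')$, and therefore contains isometries $s_1,s_2$ with $s_1s_1^*+s_2s_2^*=1$. Hence
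\begin{equation}\label{eq:commutators}
1=[s_1^*,s_1]+[s_2^*,s_2].
\end{equation}

Put $h=e_{11}-e_{22}$. Since $j$ commutes with $\ad_h$, we have $[h,je_{12}]=2je_{12}$. It follows that $je_{12}$ lies in the ideal $\cA$, and then that $je_{12}=ze_{12}$ for some $z\in\cR$. Every $r\in\cR$ commutes with $e_{12}$, hence with $je_{12}$. So $z$ is central in $\cR$, and therefore in $\cA$. Consequently
\[
\mathfrak k=\{a\in\cA\mid ja=za\}
\]
is a real Lie ideal of $\cA$ containing $e_{12}$. For all $r,r'\in\cR$, it contains
\[
[re_{11},e_{12}]=re_{12}\qquad\text{and}\qquad[re_{12},r'e_{21}]=rr'e_{11}-r're_{22}.
\]
Subtract from the last element those given by the pairs $(1,r'r)$ and $(1,rr')$. This shows that $[r,r']e_{11}$ and $[r,r']e_{22}$ belong to $\mathfrak k$. By \eqref{eq:commutators}, we obtain $1\in\mathfrak k$, that is, $j1=z$.

Since $ze_{12}\in\mathfrak k$, we also have $-e_{12}=j(ze_{12})=z^2e_{12}$, so $z^2=-1$. For $0<s<1$, evaluation at $s$ maps $\cA$ onto $\cB$. Thus the central element $z$ is a continuous scalar function on $I$ with square $-1$, and it must be the constant $i$ or $-i$. Therefore $j1=\pm i$, and $j$ preserves $\C1$.
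\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H$ be the group of Theorem~\ref{thm:H}, and let $G$ be $H^\N$ or $S(H)$.

(1) By Propositions \ref{prop:product} and \ref{prop:slow}, $G$ is a regular Lie group diffeomorphic to $\g$. This Lie algebra is $\h^\N$ or $S(\h)$ with the termwise bracket, so it is complex. Proposition~\ref{prop:corr} provides $J$ and shows that its torsion vanishes.

(2) The homomorphism $\epsilon_n\colon\Sigma\to G$ has a complex linear differential. By Proposition~\ref{prop:corr}(3), it is $J$-holomorphic. Since $\Sigma$ is compact, Lemma~\ref{lem:small} shows that every neighborhood of $1$ contains $\Sigma_n$ for all large $n$.

A holomorphic map from a compact connected Riemann surface to a complex locally convex space is constant. Indeed, its composition with any continuous complex linear functional is constant, and these functionals separate points. Hence there is no holomorphic chart at $1$. By translation, there is none at any point.

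(3) Suppose that $G'$ is a regular complex Lie group and that $f\colon\g\to\g'$ is an isomorphism of real Lie algebras. Let $j$ be the complex structure on $\g$ obtained by transporting that of $\g'$. As $G$ is contractible, Theorem~\ref{thm:milnor} gives a smooth homomorphism $F\colon G\to G'$ with $T_1F=f$.

By Lemma~\ref{lem:centroid}, $j$ restricts to a complex structure on the Lie algebra of the real two-torus $\Sigma_n$. This makes $\Sigma_n$ a compact Riemann surface. The restriction $F|_{\Sigma_n}$ is a homomorphism with injective complex linear differential. By Proposition~\ref{prop:corr}(3), it is a nonconstant holomorphic map.

On the other hand, $F$ is continuous and the curves $\Sigma_n$ shrink to $1$. For large $n$, the image $F(\Sigma_n)$ therefore lies in the domain of a holomorphic chart of $G'$. Then $F|_{\Sigma_n}$ is constant, a contradiction.
\end{proof}

A complex Lie group structure on $G$ would make $G$ itself a regular complex Lie group with Lie algebra $\g$, which (3) excludes. For $G=S(H)$, the Lie algebra has a continuous norm. This proves Theorem~A.

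\section{Application}

\subsection{Compact subgroups}
We now use the group $\cA^\times$ in place of $H$. Its global chart is holomorphic, so the resulting groups are complex.

\begin{thm}\label{thm:compact}
\begin{enumerate}
\item Every compact Hausdorff group is isomorphic, as a topological group, to a closed subgroup of a regular complex Lie group of the form $(\cA^\times)^\Lambda$.
\item Each of the sequence groups $(\cA^\times)^\N$ and $S(\cA^\times)$ is a regular complex Lie group, biholomorphic to a Fr\'echet space, and contains every metrizable compact group as a closed subgroup.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:units} and Propositions \ref{prop:product} and \ref{prop:slow}, all these groups are regular complex Lie groups with a single holomorphic chart onto their model space.

Let $Y\subset B(E)\subset\cA$ be the unitary group of $E$, with the norm topology. It is a bounded subgroup of $\cA^\times$, so its image under the global chart is bounded. It contains a copy of each finite-dimensional unitary group. By the Peter--Weyl theorem, a compact Hausdorff group $K$ therefore embeds in $Y^\Lambda$ for some set $\Lambda$. This proves (1).

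If $K$ is metrizable, we can take $\Lambda=\N$. By Lemma~\ref{lem:small}, $Y^\N$ is a topological subgroup of both sequence groups. The image of $K$ is closed because it is compact.
\end{proof}

\subsection{Small torsion subgroups}

\begin{cor}\label{cor:torsion}
Let $G$ be $(\cA^\times)^\N$ or $S(\cA^\times)$.
\begin{enumerate}
\item Every neighborhood of $1$ in $G$ contains a central circle, and hence central cyclic subgroups of every finite order.
\item $G$ has compact subgroups which are not Lie groups, such as the $p$-adic integers $\Z_p$ and the torus $(\R/\Z)^\N$.
\item The point $0$ is not isolated in the set of central elements $x\in\g$ with $\exp x=1$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Lemma~\ref{lem:small} to the circle of unit scalars in $\cA^\times$. Part (2) follows from Theorem~\ref{thm:compact}. For (3), let $x_n\in\g$ be the sequence with $2\pi i$ in the $n$-th place and $0$ elsewhere. Then $x_n$ is central and nonzero, $\exp x_n=1$, and $x_n\to0$ in both topologies.
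\end{proof}

Theorem~\ref{thm:compact} and Corollary~\ref{cor:torsion} prove Theorem~C. Parts (1) and (2) of the corollary give negative answers to the small torsion subgroup problem and the locally compact subgroup problem, already for contractible regular complex Lie groups modeled on a Fr\'echet space with a continuous norm.

\end{document}
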